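\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newenvironment{stm}[1]{\par\bigskip\noindent{\bf #1.}\ \itshape}{\par\bigskip}
\newenvironment{pf}{\par\noindent{\bfseries\itshape Proof.}\ }{\qed\par\bigskip}

\begin{document}

\title[Lebesgue Decomposition and Preduals]{Lebesgue Decomposition and Preduals for Commutants Modulo Normed Ideals of Arbitrary Hermitian Tuples}
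\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Voiculescu's Lebesgue decomposition of functionals on a commutant modulo a normed ideal to all $n$-tuples of hermitian operators, and we determine the ideals for which the predual is always unique. For the max-norm no hypothesis on the tuple or on the norming function is needed. For the Banach algebra norm, and for arbitrary equivalent dual norms, we find necessary and sufficient conditions on the ideal. All reflexive ideals satisfy them, while the commutant of one hermitian operator modulo the trace class can have non-isometric preduals.
\end{abstract}

\maketitle

\section{Introduction}

Let $\tau=(T_1,\dots,T_n)$ be bounded hermitian operators on a complex Hilbert space $\cH$ of countably infinite dimension, and let $\cJ$ be a normed ideal strictly contained in the compact operators. The bounded operators $S$ whose commutators with all the $T_j$ lie in $\cJ$ form an algebra $\cE(\tau;\cJ)$. Writing $L(S)=\max_j|[T_j,S]|_{\cJ}$, we have on it the {\em algebra norm} and the {\em max-norm}
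\[
\tn{S}=\|S\|+L(S),\qquad \tn{S}_M=\max(\|S\|,L(S)).
\]
When $\cJ$ is the ideal $\cG_\Phi$ of a norming function $\Phi$, the algebra is in a canonical way a dual Banach space.

Voiculescu studied the duality theory of these algebras in \cite{V14}, \cite{V16}, supposing that the quasicentral modulus $k_\Phi(\tau)$ is zero. Under this hypothesis he showed in \cite{V16} that, for ideals in which the finite rank operators are dense, every continuous functional splits uniquely into an ultraweak and a singular part. Supposing also that $\cG_\Phi$ is reflexive, he deduced by means of \cite{GT}, \cite{Pf} that the predual is strongly unique, for both norms and indeed for every equivalent dual norm. The same two hypotheses appear in the later survey \cite{V18}, and we know of no result which dispenses with either. The theorems of Ruan \cite{Ru}, Davidson--Wright \cite{DW} and Godefroy \cite{Go2} on spaces of operators concern the operator norm and require a weak$^*$ dense supply of compact operators. In the commutative setting, strong uniqueness is due to Weaver \cite[Thm.~2.4]{We} for bounded Lipschitz functions with the max-norm, and was recently proved by Aliaga, C\'uth and Vico \cite{ACV} for all the spaces $\Lip_0$.

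We show first that {\em there is a unique Lebesgue decomposition, additive for the dual of the max-norm, for every $\tau$}. The two classes of functionals have to be adjusted for this, because the decomposition as defined in \cite{V16} turns out to be unique only if $k_\Phi(\tau)=0$. As a consequence, the hypothesis $k_\Phi(\tau)=0$ can be deleted from the uniqueness theorem of \cite{V16}.

We then find exactly what is needed in place of reflexivity. The answer depends on the norm (Theorem~5.1). {\em For the max-norm the predual is always strongly unique. For the algebra norm it is strongly unique, for all $\tau$ and all norming functions of the given ideal, if and only if the conjugate function $\Phi^*$ is mononorming. It is strongly unique for all $\tau$ and all equivalent dual norms if and only if $\Phi^*$ is mononorming and the ideal is either reflexive or not contained in the Macaev ideal.} Whenever one of these conditions fails we produce preduals which are not even isometric. For the algebra norm this happens in a basic example of perturbation theory: the coordinate functions on $L^2([0,1]^n)$ modulo the Lorentz ideal $\cC_n^-$.

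Four sections follow. Section~2 contains notation and known facts, and Section~3 deals with the Lebesgue decomposition. The uniqueness results are proved in Section~4. Section~5 gives the counterexamples and concludes with the classification.

\section{Preliminaries}

\subsection{Normed ideals}

Our reference is \cite[Ch.~III]{GK}. We write $\cB$, $\cK$, $\cR$, $\cC_1$ for the bounded, compact, finite rank and trace class operators on $\cH$. A norming function $\Phi$ is normalized by $\Phi(1,0,\dots)=1$, and its value at an infinite sequence is the supremum over the finite sections. It defines a sequence space $\ell_\Phi$ and an ideal $\cG_\Phi$, with norm $|X|_\Phi=\Phi(s_1(X),s_2(X),\dots)$. The closures in these of the finitely supported sequences and of $\cR$ are $\ell_\Phi^{(0)}$ and $\cG_\Phi^{(0)}$. We call $\Phi$ {\em mononorming} if $\ell_\Phi=\ell_\Phi^{(0)}$. The conjugate norming function is $\Phi^*$.

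{\em We always assume $\cG_\Phi\ne\cK$}, so that $\ell_\Phi\subset c_0$. The case $\cG_\Phi=\cC_1$ is allowed. In that case $\ell_{\Phi^*}=\ell_\infty$, so {\em $\Phi^*$ is not mononorming}, and $\cG_{\Phi^*}$ will mean $\cB$ with the dual norm. With this convention the trace always gives $(\cG_\Phi^{(0)})^*=\cG_{\Phi^*}$ and $(\cG_{\Phi^*}^{(0)})^*=\cG_\Phi$, and $\cG_\Phi$ is reflexive exactly when $\Phi$ and $\Phi^*$ are mononorming. We shall use the inequalities
\begin{gather}
|\Tr XY|\le\sum_i s_i(X)s_i(Y)\le |X|_\Phi|Y|_{\Phi^*},\tag{2.1}\\
\sum_i|y_i\langle X\xi_i,\eta_i\rangle|\le\Phi^*(y)|X|_\Phi,\tag{2.2}
\end{gather}
where $(\xi_i)$ and $(\eta_i)$ are orthonormal systems.

A {\em weight} is a sequence $1=w_1\ge w_2\ge\dots>0$ with $\sum w_i=\infty$. Its Lorentz norming function $\Lambda_w$ gives the norm $|X|_w=\sum w_is_i(X)$ and is mononorming. For $w_i=i^{-1+1/p}$, $1\le p\le\infty$, the ideal is denoted by $\cC_p^-$. Thus $\cC_1^-=\cC_1$, while $\cC_\infty^-$ is the Macaev ideal. By the closed graph theorem, $\cG_\Phi\subset\cC_\infty^-$ if and only if $(1/i)_{i\ge1}\in\ell_{\Phi^*}$.

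\subsection{The quasicentral modulus}

Let $\cR_1^+=\{A\in\cR\mid 0\le A\le I\}$. The number $k_\Phi(\tau)$ is the lower limit of $L(A)=\max_j|[T_j,A]|_\Phi$ along this directed set. So $k_\Phi(\tau)=0$ means that
\[
\inf\{L(A)\mid A\in\cR_1^+,\ A\ge P\}=0
\]
for each finite rank projection $P$. Equivalently, there are $A_k\in\cR_1^+$ with $A_k\uparrow I$ and $L(A_k)\to0$. The role of the Macaev ideal in the next lemma was discovered by Voiculescu (\cite{V90}, see also \cite[\S8]{V18}). We give a proof of the form we need.

\begin{stm}{2.1. Lemma}
If $\cG_\Phi\not\subset\cC_\infty^-$, then $k_\Phi(\tau)=0$ for every $\tau$.
\end{stm}

\begin{pf}
Given a finite rank projection $P_0$, let $P_k$ project onto the span of the images of $P_0\cH$ under the words in $\tau$ of length $\le k$. For some integer $m\ge2$ the rank of each $P_k$ is at most $m^{k+1}$. With $Q_0=P_0$ and $Q_k=P_k-P_{k-1}$ we have $[T_j,P_k]=Q_{k+1}T_jQ_k-Q_kT_jQ_{k+1}$.

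Let $x\ge0$ be nonincreasing and finitely supported with $\Phi(x)\le1$, and put $a_k=x_{m^{k+1}}$. Then
\[
\Big|\Big[T_j,\sum_k a_kP_k\Big]\Big|_\Phi\le2\|T_j\|\,\Big|\sum_k a_kQ_k\Big|_\Phi\le2\|T_j\|.
\]
Since $\sum x_i/i\le m(1+\sum a_k)$, the hypothesis allows us to make $\sum a_k$ arbitrarily large. Now take $A=(\sum a_k)^{-1}\sum a_kP_k$.
\end{pf}

\subsection{The canonical predual}

We abbreviate
\[
\cE=\cE(\tau;\cG_\Phi),\qquad \cE_0=\cE(\tau;\cG_\Phi^{(0)}).
\]
The map $S\mapsto(S,([T_j,S])_j)$ identifies $\cE$ with a weak$^*$ closed subspace of $\cB\times(\cG_\Phi)^n$. Hence, for either of the two norms, $\cE$ is the dual of the closed separable subspace $\cE_*\subset\cE^*$ of the functionals
\begin{equation}
\varphi(S)=\Tr\Big(AS+\sum_jB_j[T_j,S]\Big)\tag{2.3}
\end{equation}
with $A\in\cC_1$ and $B_j\in\cG_{\Phi^*}^{(0)}$. The words ``weak$^*$'' on $\cE$ refer to $\cE_*$. For a unit vector $\xi$ let $P_\xi$ be the projection onto ${\mathbb C}\xi$ and let $\omega_\xi(S)=\langle S\xi,\xi\rangle$. The $\omega_\xi$ span a dense subspace of $\cE_*$, so on bounded subsets of $\cE$ the weak$^*$ topology is the weak operator topology.

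A {\em dual norm} on $\cE$ will be an equivalent norm whose unit ball is weak$^*$ closed, that is, the dual of an equivalent norm on $\cE_*$. The norm of functionals corresponding to $\tn{\cdot}_M$ is written $\|\cdot\|_M$.

\subsection{Preduals}

A {\em predual} of a Banach space ${\mathcal X}$ is a closed subspace $\cY\subset{\mathcal X}^*$ for which the natural map ${\mathcal X}\to\cY^*$ is a surjective isometry. It is {\em strongly unique} if there is no other such subspace. A space $\cZ$ is {\em $L$-embedded} if $\cZ^{**}$ is the $\ell_1$-sum of $\cZ$ and another subspace. In each of the following cases $\cZ$, with any equivalent norm, is the strongly unique predual of its dual.

\smallskip
(U1) $\cZ$ is separable and $L$-embedded. It then has property $(X)$ by \cite{Pf}, an isomorphic invariant which implies strong uniqueness by \cite{GT}.

(U2) $\cZ$ is isomorphic to a separable dual space. It then has the Radon--Nikod\'ym property, which implies strong uniqueness \cite[Example~II.2.3]{Go}.

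\section{The Lebesgue decomposition}

\subsection{Absolutely continuous and purely singular functionals}

{\em In this section $\tau$ and $\Phi$ are arbitrary}, and as in \cite{V16} we consider functionals on $\cE_0$. In that paper a functional is called {\em ultraweak} if it has the form (2.3) with $A\in\cC_1$, $B_j\in\cG_{\Phi^*}$, and {\em singular} if it extends to a bounded functional on $\cB$ which vanishes on $\cK$.

By a {\em quasicentral net} we shall mean a net $(A_\alpha)$ in $\cE_0$ such that $0\le A_\alpha\le I$, $A_\alpha\to I$ strongly and $L(A_\alpha)\to0$. The $A_\alpha$ need not be compact. We call $\varphi\in\cE_0^*$ {\em absolutely continuous} if it is a norm limit of ultraweak functionals. We call it {\em purely singular} if it is bounded for the operator norm and there is a quasicentral net with $\varphi(A_\alpha S)\to0$ for all $S\in\cE_0$. A purely singular functional is singular, since $\|A_\alpha R-R\|\to0$ for $R\in\cR$.

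If $\varphi$ is absolutely continuous, then for every quasicentral net
\begin{equation}
\lim_\alpha\varphi(A_\alpha S)=\varphi(S),\qquad S\in\cE_0.\tag{3.1}
\end{equation}
Indeed, $A_\alpha S$ is eventually bounded in $\cE_0$, so we may suppose $\varphi$ ultraweak. Then, as in \cite[Prop.~3.2]{V16},
\[
\varphi(A_\alpha S)=\Tr A_\alpha\Big(SA+\sum_j[T_j,S]B_j\Big)+\sum_j\Tr B_j[T_j,A_\alpha]S .
\]
The first term tends to $\varphi(S)$, and the second is $O(L(A_\alpha))$.

\subsection{The decomposition}

Our substitute for the finite rank approximate unit is a central projection in the bidual of the $C^*$-algebra generated by $\cE_0$.

\begin{stm}{3.1. Theorem}
Every $\varphi\in\cE_0^*$ can be written in exactly one way as $\varphi=\varphi_a+\varphi_s$ with $\varphi_a$ absolutely continuous and $\varphi_s$ purely singular, and
\[
\|\varphi\|_M=\|\varphi_a\|_M+\|\varphi_s\|_M .
\]
There is a quasicentral net, independent of $\varphi$, such that $\varphi_a(S)=\lim_\alpha\varphi(A_\alpha S)$ for all $S\in\cE_0$. In particular $\varphi\mapsto\varphi_a$ is a linear projection.
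\end{stm}

\begin{pf}
Let $\cA$ be the operator norm closure of $\cE_0$. It is a unital $C^*$-algebra containing $\cK$, and restriction identifies $\cA^*$ with a linear subspace of $\cE_0^*$. Let $\cV\subset\cA^*$ consist of those functionals which are ultraweak on $\cE_0$. If $\varphi$ is ultraweak and $X,Z\in\cE_0$, then $S\mapsto\varphi(XSZ)$ is ultraweak. This follows from the Leibniz rule, because products of elements of $\cG_\Phi$ and $\cG_{\Phi^*}$ are trace class. So the norm closure of $\cV$ in $\cA^*$ is an $\cA$-bimodule. Such a closed bimodule equals $z\cA^*$ for a central projection $z\in\cA^{**}$ \cite[Thm.~III.2.7]{Ta}, where $(z\psi)(S)=\psi(zS)$. All elements of $z\cA^*$ are absolutely continuous.

We next construct a quasicentral net converging $\sigma$-weakly to $z$. Let
\[
\Gamma=\{(S,([T_j,S])_j)\mid S\in\cE_0\}\subset\cA\times(\cG_\Phi^{(0)})^n,
\]
with the maximum norm on the product. If $(\psi,(B_j)_j)$ annihilates $\Gamma$, then $\psi\in\cV$, and so $\psi(1-z)=0$. Therefore $(1-z,0)$ belongs to the unit ball of $\Gamma^{\perp\perp}$. By Goldstine's theorem it is in the closure of the unit ball of $\Gamma$ in $\cA^{**}\times(\cG_\Phi^{(0)})^n$, for the product of the $\sigma$-weak and the weak topology. The product of the $\sigma$-strong and the norm topology has the same continuous functionals, hence the same closed convex sets. We obtain contractions $X_\alpha\in\cE_0$ with $X_\alpha\to1-z$ $\sigma$-strongly and $L(X_\alpha)\to0$. Put
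\[
A_\alpha=I-X_\alpha^*X_\alpha .
\]
Then $0\le A_\alpha\le I$, $L(A_\alpha)\le 2L(X_\alpha)\to0$, and $A_\alpha\to z$ $\sigma$-weakly. Since $\omega_\xi\in\cV$, we have $\omega_\xi(I-A_\alpha)\to0$ for every unit vector $\xi$. Thus $A_\alpha\to I$ strongly on $\cH$.

Now let $\varphi\in\cE_0^*$. A norm preserving extension from $\Gamma$ gives $\psi\in\cA^*$ and $B_j\in\cG_{\Phi^*}$ with
\[
\varphi(S)=\psi(S)+\sum_j\Tr B_j[T_j,S],\qquad \|\varphi\|_M=\|\psi\|_{\cA^*}+\sum_j|B_j|_{\Phi^*}.
\]
Set $\varphi_s=(1-z)\psi$ and $\varphi_a=\varphi-\varphi_s$. Then $\varphi_a$ is absolutely continuous. Also $\varphi_s(A_\alpha S)\to\varphi_s(zS)=0$, so $\varphi_s$ is purely singular. Together with (3.1) this gives the formula for $\varphi_a$. Since $z$ is central, $\|\psi\|_{\cA^*}=\|z\psi\|_{\cA^*}+\|(1-z)\psi\|_{\cA^*}$. Hence $\|\varphi\|_M\ge\|\varphi_a\|_M+\|\varphi_s\|_M$, and equality follows.

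For uniqueness it suffices to show that every purely singular $\chi$ lies in $(1-z)\cA^*$. Indeed, the net just constructed then recovers the first summand of any decomposition. Let $(A'_\beta)$ be a quasicentral net with $\chi(A'_\beta S)\to0$ for all $S\in\cE_0$, and let $a\in\cA^{**}$ be a $\sigma$-weak cluster point of it. Then $\chi(aS)=0$ for $S\in\cE_0$, and by density for $S\in\cA^{**}$. By (3.1) every element of $z\cA^*$ takes the same value at $a$ as at $1$, so $az=z$. Consequently $\chi(zS)=\chi(azS)=0$ for all $S$.
\end{pf}

\subsection{Comparison with the ultraweak and singular parts}

The next result shows that our decomposition is that of \cite{V16} when $k_\Phi(\tau)=0$, and that in every other case the definitions had to be changed. The implication (i)$\Rightarrow$(iii) is \cite[Prop.~3.2]{V16}.

\begin{stm}{3.1. Proposition}
The following are equivalent:

{\rm (i)} $k_\Phi(\tau)=0$;

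{\rm (ii)} every singular functional is purely singular;

{\rm (iii)} no nonzero functional is both ultraweak and singular.
\end{stm}

\begin{pf}
A quasicentral sequence of finite rank operators gives (i)$\Rightarrow$(ii), and (3.1) gives (ii)$\Rightarrow$(iii).

Assume (iii), and keep the notation of the preceding proof. Any $\psi\in\cV$ is the sum of a trace class functional and of a functional vanishing on $\cK$. The latter is ultraweak and singular, hence zero. So $z\cA^*$ consists of the trace class functionals. If $\psi\in\cA^*$ vanishes on $\cK$, then $(z\psi)(R)=\lim\psi(A_\alpha R)=0$ for $R\in\cR$. Thus $z\psi=0$ and $\psi(A_\alpha)\to0$. This says that $A_\alpha\to0$ weakly in $\cA/\cK$. Taking convex combinations of tails, we get a quasicentral net, still denoted by $(A_\alpha)$, whose members have essential norm $<1/2$.

Choose $h\in C_c^\infty({\mathbb R})$ with $0\le h\le1$, $h=0$ on $[0,1/2]$ and $h(1)=1$. Then $R_\alpha=h(A_\alpha)\in\cR_1^+$ and $R_\alpha\to I$ strongly. Fourier inversion and the bound $L(e^{itA_\alpha})\le|t|L(A_\alpha)$ give $L(R_\alpha)\to0$. For a finite rank projection $P$, the operator $P+(I-P)R_\alpha(I-P)$ is in $\cR_1^+$ and dominates $P$, and its distance to $R_\alpha$ in trace norm tends to $0$. This proves (i).
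\end{pf}

\section{Unique preduals}

\subsection{Arbitrary dual norms}

We begin with the cases in which uniqueness survives renorming.

\begin{stm}{4.1. Proposition}
Suppose that one of the following holds:

{\rm (a)} $\cG_\Phi$ is reflexive;

{\rm (b)} $\Phi^*$ is mononorming and $k_\Phi(\tau)=0$.

\noindent
Then $\cE_*$ is the strongly unique predual of $\cE$ for every dual norm. In case {\rm (a)}, $(\cE_*,\|\cdot\|_M)$ is $L$-embedded.
\end{stm}

\begin{pf}
In case (a) we have $\cE=\cE_0$, and the ultraweak functionals form the closed subspace $\cE_*$. So $\cE_*$ is the space of absolutely continuous functionals. It is $L$-embedded by Theorem~3.1, and (U1) applies.

In case (b) let $\cK_0$ be the closure of $\cR$ in $\cE$. It embeds in $\cK\times(\cG_\Phi^{(0)})^n$, whose dual is $\cC_1\times(\cG_{\Phi^*}^{(0)})^n$. Hence the restriction map $\cE_*\to\cK_0^*$ is onto. If $A_k\in\cR_1^+$ is a quasicentral sequence and $S\in\cE$, then the finite rank operators $A_kS$ are bounded in $\cE$ and converge strongly, hence weak$^*$, to $S$. So the restriction map is also injective (compare the dualities in \cite{V14}), and (U2) applies.
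\end{pf}

\subsection{The max-norm}

We shall use a standard test (compare \cite{Go}, \cite{DW}). Let $\nu$ be a dual norm and $\cY$ a predual of $(\cE,\nu)$. Consider nets such that
\begin{equation}
\tn{S_\alpha}\le1,\qquad S_\alpha\to0\ \text{ weak}^*,\qquad S_\alpha\to S\ \text{ in }\sigma(\cE,\cY).\tag{4.1}
\end{equation}
{\em If {\rm (4.1)} always forces $S=0$, then $\cY=\cE_*$.} Indeed, the unit ball of $\nu$ is $\sigma(\cE,\cY)$-compact, so its identity map is then continuous from the weak$^*$ topology to $\sigma(\cE,\cY)$. By the Krein--\v Smulian theorem $\cY\subset\cE_*$, and equality holds because $\cY$ is closed and separates points. Note also that (4.1) implies
\begin{equation}
\nu(Z+hS)\le\liminf_\alpha\nu(Z+hS_\alpha),\qquad Z\in\cE,\ h\in{\mathbb C}.\tag{4.2}
\end{equation}

Suppose that $Z$ is normal, that $Z\xi=t\theta\xi$ with $\|\xi\|=|\theta|=1$, and that $\|Z|_{\xi^\perp}\|<t$. Then $t^2$ is a simple isolated eigenvalue at the top of the spectrum of $Z^*Z$. First order perturbation theory gives
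\begin{equation}
\|Z+X\|=\|Z\|+\re\big(\bar\theta\omega_\xi(X)\big)+O(\|X\|^2)\quad\text{as }\|X\|\to0 .\tag{4.3}
\end{equation}
The next proof is an instance of the principle that Fr\'echet derivatives of the norm belong to every predual (see \cite{Go}). The point is that adding a scalar does not change $L$.

\begin{stm}{4.2. Proposition}
For all $\tau$ and $\Phi$, the space $\cE_*$ is the strongly unique predual of $(\cE,\tn{\cdot}_M)$.
\end{stm}

\begin{pf}
Assume (4.1). Given a unit vector $\xi$, let $Z=P_\xi+L(P_\xi)I$. Since $\|Z\|>L(Z)$, the max-norm equals the operator norm on a neighborhood of $Z$ in $\cE$. By (4.2) and (4.3), $\re(h\omega_\xi(S))\le O(|h|^2)$ as $h\to0$. So $\omega_\xi(S)=0$ for all $\xi$, and $S=0$.
\end{pf}

\subsection{The algebra norm}

For $\tn{\cdot}$ the term $L$ cannot be made inactive. We shall find finite rank operators near which $L$ hardly increases under perturbations whose commutators have small operator norm. For a sequence $c$ put $\tilde c=(c_1,c_1,c_2,c_2,\dots)$.

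\begin{stm}{4.1. Lemma}
Let $\Phi^*$ be mononorming and $\ep>0$. There are a nonzero, nonincreasing, finitely supported sequence $c\ge0$, a number $\eta>0$ and an integer $N$ such that, for nonincreasing $y\ge0$,
\[
\Phi^*(y)\le1,\quad \sum_i\tilde c_iy_i>\Phi(\tilde c)-\eta\quad\Longrightarrow\quad\Phi^*(y_{N+1},y_{N+2},\dots)\le\ep .
\]
\end{stm}

\begin{pf}
The real space $\ell_\Phi^{(0)}$ has the separable dual $\ell_{\Phi^*}$. By Asplund's theorem its equivalent norm $q(c)=\Phi(\tilde c)$ is Fr\'echet differentiable at some $c^0\ne0$, with derivative $d$. Let $q^*$ be the dual norm. By \v Smulian's lemma there is $\eta>0$ such that $q^*(u)\le1$ and $\langle u,c^0\rangle>q(c^0)-3\eta$ imply $\Phi^*(u-d)<\ep/4$ (see \cite{Ph} for both results). Choose $k$ with $\Phi^*(d_{k+1},d_{k+2},\dots)<\ep/4$, and a finitely supported $c\ne0$ with $q(c-c^0)<\eta$.

Then every $u$ with $q^*(u)\le1$ and $\langle u,c\rangle>q(c)-\eta$ is at $\Phi^*$-distance at most $\ep/2$ from a sequence with at most $k$ nonzero terms. This property of $c$ is invariant under permutations and changes of sign, so we may suppose $c\ge0$ nonincreasing. Given $y$ as in the statement, apply the property to $u_i=y_{2i-1}+y_{2i}$. As $u$ is nonincreasing, we get $\Phi^*(u_{k+1},u_{k+2},\dots)\le\ep/2$. Since $y\le\tilde u$, the conclusion holds with $N=2k$.
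\end{pf}

\begin{stm}{4.2. Lemma}
Let $\Phi^*$ be mononorming, and suppose some $T_j$ is not in ${\mathbb C}I+\cR$. Let $\xi$ be a unit vector and $\ep>0$. There are $s,r,N>0$ and $F_0\in\cR$ with $F_0\le0$, $F_0\xi=0$, such that $F=F_0+sP_\xi$ satisfies
\[
L(F+X)\le L(F)+N\max_j\|[T_j,X]\|+\ep L(X)
\]
whenever $X\in\cE$ and $L(X)\le r$.
\end{stm}

\begin{pf}
Every closed subspace of finite codimension contains a unit vector which is not a joint eigenvector of $\tau$, since otherwise each $T_j$ would act on it as a scalar. So we can choose inductively unit vectors $\xi_i\perp\xi$, none a joint eigenvector, such that the spaces $\cH_i=\operatorname{span}\{\xi_i,T_1\xi_i,\dots,T_n\xi_i\}$ are mutually orthogonal. The commutator $[T_j,P_{\xi_i}]$ is supported on $\cH_i$ and has singular values $\sigma_{ij},\sigma_{ij},0,\dots$, where $\sigma_{ij}=\|(I-P_{\xi_i})T_j\xi_i\|$. Passing to a subsequence, we may suppose that $\sigma_i=\max_j\sigma_{ij}>0$ is attained at the same index $j_0$ for all $i$.

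Take $c,\eta,N$ from Lemma~4.1 and put
\[
F_0=-\sum_ic_i\sigma_i^{-1}P_{\xi_i}.
\]
Then $s_i([T_j,F_0])\le\tilde c_i$ for all $i,j$, with equality if $j=j_0$. So $L(F_0)=\Phi(\tilde c)$. Let $r=\eta/5$ and choose $s>0$ with $L(sP_\xi)\le r$.

Suppose $L(X)\le r$ and $0<\delta<r$. There are $j$ and $Y\in\cR$ with $|Y|_{\Phi^*}\le1$ and $\re\Tr Y[T_j,F+X]>L(F+X)-\delta$. By (2.1),
\[
\sum_i\tilde c_is_i(Y)\ge\re\Tr Y[T_j,F_0]>L(F+X)-3r\ge\Phi(\tilde c)-\eta .
\]
Lemma~4.1 now gives $Y=Y_1+Y_2$ with $|Y_1|_1\le N$ and $|Y_2|_{\Phi^*}\le\ep$. Hence
\[
L(F+X)-\delta\le L(F)+N\|[T_j,X]\|+\ep L(X),
\]
and we let $\delta\to0$.
\end{pf}

\begin{stm}{4.3. Proposition}
If $\Phi^*$ is mononorming, then for every $\tau$ the space $\cE_*$ is the strongly unique predual of $(\cE,\tn{\cdot})$.
\end{stm}

\begin{pf}
If all $T_j\in{\mathbb C}I+\cR$, then $k_\Phi(\tau)=0$ and Proposition~4.1 applies. Suppose this is not the case, and assume (4.1). The tuples $([T_j,S_\alpha])_j$ tend to $0$ weakly in $\cK^n$. Passing to convex combinations of tails, which preserves (4.1), we may suppose that $\max_j\|[T_j,S_\alpha]\|\to0$.

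Fix a unit vector $\xi$ and $\ep>0$, and take $F=F_0+sP_\xi$ from Lemma~4.2. By Hahn--Banach there is a linear functional $\rho$ on $\cE$ with $|\rho|\le L$ and $\rho(F)=L(F)$. Let $\theta=e^{\pm i\pi/6}$ and
\[
Z=F+(t\theta-s)I .
\]
This operator is normal and $Z\xi=t\theta\xi$. Its spectrum on $\xi^\perp$ consists of numbers $t\theta-a$ with $s\le a\le s+\|F_0\|$. Since $\re\theta>0$, we can fix $t$ so large that all these have modulus $<t$. Then (4.3) applies, and with Lemma~4.2 it gives, for small $h$,
\[
\limsup_\alpha\tn{Z+hS_\alpha}\le\tn{Z}+\ep|h|+O(|h|^2).
\]
On the other hand,
\[
\tn{Z+hS}\ge\tn{Z}+\re\big(h(\bar\theta\omega_\xi(S)+\rho(S))\big).
\]
By (4.2) we conclude that $|\bar\theta\omega_\xi(S)+\rho(S)|\le\ep$. The functional $\rho$ is the same for both values of $\theta$, and these values are at distance $1$. Subtracting, we get $|\omega_\xi(S)|\le2\ep$. Since $\ep$ and $\xi$ were arbitrary, $S=0$.
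\end{pf}

\section{Non-unique preduals}

\subsection{The algebra norm}

We say that $\tau$ satisfies $(*)$ if there are $\lambda\in{\mathbb R}^n$, $\gamma>0$ and an orthonormal system $e_1,e'_1,e_2,e'_2,\dots$ such that
\[
\sum_i\big(\|(T_j-\lambda_j)e_i\|+\|(T_j-\lambda_j-\gamma)e'_i\|\big)<\infty,\qquad 1\le j\le n .
\]
By the spectral theorem, this holds for commuting operators whose joint essential spectrum contains two points differing by $(\gamma,\dots,\gamma)$. Examples are a single hermitian operator which is not in ${\mathbb C}I+\cK$, and the coordinate functions on $L^2([0,1]^n)$.

We shall tilt the canonical predual by a rank one operator. This device, like the asymptotic additivity of Lorentz norms behind (5.2) below, is familiar from the theory of spaces which are $M$-ideals in their biduals \cite[Ch.~III]{HWW}.

\begin{stm}{5.1. Lemma}
Let $\tau$ satisfy $(*)$ and let $w$ be a weight. Suppose there are nonincreasing, finitely supported sequences $x^{(k)}\ge0$ with
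\begin{equation}
\Lambda_w(x^{(k)})=1,\qquad x_1^{(k)}\to0,\qquad\Phi(x^{(k)})\le C .\tag{5.1}
\end{equation}
Let $0<\kappa\le1$ and $\Psi=\kappa\Lambda_w+(1-\kappa)\Phi$. If all preduals of $(\cE(\tau;\cG_\Psi),\tn{\cdot})$ are isometric, then this space has a surjective linear isometry $J$ with
\[
\kappa\|J(I)\|\le(1-\kappa)C .
\]
\end{stm}

\begin{pf}
Here $\cE$ and $L$ refer to $\Psi$. For $X\in\cG_\Psi$ put
\[
G_N(X)=\sum_{i>N}w_i\langle Xe_i,e'_i\rangle,\qquad G=G_0 .
\]
The series converges absolutely and $|G(X)|\le|X|_w$, by (2.2). We claim that if $X_k,X\in\cG_\Psi$, $X_k\to X$ in the weak operator topology and $G(X_k-X)\to a$, then
\begin{equation}
\liminf_k|X_k|_w\ge|X|_w+|a| .\tag{5.2}
\end{equation}
Let $Q_N$ project onto $\{e_i,e'_i\mid i>N\}^\perp$, so that $Q_N\uparrow I$. Let $Y$ have rank $m\le N$ and $s_i(Y)\le w_i$, and let $|\theta|=1$. The singular values of the orthogonal sum $Q_NYQ_N+\theta\sum_{N<i\le N'}w_i\langle\cdot,e'_i\rangle e_i$ are termwise at most $w$. Using (2.1) and letting $N'\to\infty$, we get
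\[
|X_k|_w\ge\re\big(\Tr X_kQ_NYQ_N+\theta G_N(X_k)\big).
\]
As $G-G_N$ is a finite sum, $G_N(X_k)\to G_N(X)+a$. Let $k\to\infty$, then $N\to\infty$, and take the supremum over $Y$ and $\theta$. This gives (5.2).

Put $f_j(S)=\kappa G([T_j,S])$ and $f=f_1$. We have
\[
\begin{aligned}
\langle[T_j,S]e_i,e'_i\rangle=\gamma\langle Se_i,e'_i\rangle&+\langle Se_i,(T_j-\lambda_j-\gamma)e'_i\rangle\\
&-\langle S(T_j-\lambda_j)e_i,e'_i\rangle ,
\end{aligned}
\]
so $(*)$ shows that $f_j-f$ is a trace class functional. Suppose $S_k\to S$ weak$^*$ and $f(S_k-S)\to a$. We apply (5.2) to each commutator and use the lower semicontinuity of $|\cdot|_\Phi$ to obtain
\begin{equation}
\liminf_kL(S_k)\ge L(S)+|a| .\tag{5.3}
\end{equation}
At the same time $\liminf\|S_k+f(S_k)I\|\ge\|S+f(S)I\|-|a|$.

Since $f(I)=0$, the map $\Theta(S)=S+f(S)I$ has the inverse $S\mapsto S-f(S)I$. The last two inequalities show that the unit ball of $S\mapsto\tn{\Theta(S)}$ is weak$^*$ sequentially closed. It is therefore weak$^*$ closed, as $\cE_*$ is separable. So this is a dual norm, which means that
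\[
\cY=\{\varphi\circ\Theta^{-1}\mid\varphi\in\cE_*\}=\{\varphi-\varphi(I)f\mid\varphi\in\cE_*\}
\]
is a predual of $(\cE,\tn{\cdot})$.

Let $U_k=\gamma^{-1}\sum_ix_i^{(k)}\langle\cdot,e_i\rangle e'_i$. Then $\|U_k\|\to0$, and $|[T_j,U_k]-\gamma U_k|_1\to0$ by $(*)$. Thus $U_k\to0$ weak$^*$ and $f(U_k)\to\kappa$, so that $U_k\to-\kappa I$ in $\sigma(\cE,\cY)$. By (5.1) and (5.3), for all $S\in\cE$,
\begin{equation}
\limsup_k\tn{U_k}\le\kappa+(1-\kappa)C,\quad\ \liminf_k\tn{S+U_k}\ge\tn{S}+\kappa .\tag{5.4}
\end{equation}

By hypothesis there is a linear isometry of $\cE_*$ onto $\cY$. Its adjoint $J$ is a surjective isometry of $\cE$, continuous from $\sigma(\cE,\cY)$ to the weak$^*$ topology. The operators $U'_k=J(U_k)$ also satisfy (5.4), and $U'_k\to-\kappa J(I)$ weak$^*$. For a unit vector $\xi$ and $t\to\infty$, (4.3) gives, uniformly in $k$,
\[
\tn{\pm tP_\xi+U'_k}-\tn{tP_\xi}\le\pm\re\omega_\xi(U'_k)+L(U'_k)+O(1/t).
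\]
Adding the two inequalities and using (5.4), we get $\liminf L(U'_k)\ge\kappa$. Hence $\limsup\|U'_k\|\le(1-\kappa)C$, and the same bound holds for the operator norm of the weak$^*$ limit.
\end{pf}

\begin{stm}{5.1. Proposition}
{\rm (a)} If $\tau$ satisfies $(*)$ and $\Phi=\Lambda_w$ for a weight $w$, then $(\cE,\tn{\cdot})$ has two non-isometric preduals. This applies to all the ideals $\cC_p^-$, $1\le p\le\infty$.

{\rm (b)} Suppose $\Phi^*$ is not mononorming, and let $P$ be a projection of infinite rank and corank. There is a norming function $\Psi$ equivalent to $\Phi$ such that $(\cE(P;\cG_\Psi),\tn{\cdot})$ has two non-isometric preduals.
\end{stm}

\begin{pf}
(a) The indicator functions of $\{1,\dots,k\}$, divided by $w_1+\dots+w_k$, satisfy (5.1). With $\kappa=1$ the conclusion of Lemma~5.1 would be $J(I)=0$, which is impossible.

(b) Choose a weight $w\in\ell_{\Phi^*}\setminus\ell_{\Phi^*}^{(0)}$. The $\Phi^*$-norms of its tails exceed some $\delta>0$. So there are sequences $u^{(l)}\ge0$ with disjoint finite supports such that $\Phi(u^{(l)})\le1$ and $\sum_iw_iu_i^{(l)}\ge\delta$. The average $v$ of the first $k$ of them has entries $\le1/k$, and $\Phi(v)\le1$, $\Lambda_w(v)\ge\delta$. Rearranging and normalizing, we get (5.1) with $C=1/\delta$. Choose $\kappa<1$ with $(1-\kappa)C<\kappa/7$. Since $\Lambda_w\le\Phi^*(w)\Phi$, the function $\Psi$ of Lemma~5.1 is equivalent to $\Phi$. By that lemma it suffices to show that $U=J(I)$ satisfies $\|U\|\ge1/7$ for every surjective linear isometry $J$ of $\cE(P;\cG_\Psi)$.

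The numerical radius of $S$ is at least $\|S\|/2$, so $\max_{|\theta|=1}\tn{I+\theta S}\ge3/2$ whenever $\tn{S}=1$. The same is then true with $U$ in place of $I$. Let $X=[P,U]$ and $\ep>0$. As $X$ is compact, there is an isometry $V\in\cB$ commuting with $P$ such that $|V^*X|_1<\ep$. We have $[P,VU]=VX$ and $\tn{VU}=1$. With $X_0=(I-VV^*)X$,
\[
(X_0+\theta VX)^*(X_0+\theta VX)=X_0^*X_0+X^*X\le2X^*X ,
\]
so $L(U+\theta VU)\le\sqrt2L(U)+\ep$. It follows that $3/2\le2\|U\|+\sqrt2(1-\|U\|)$, which gives $\|U\|>1/7$.
\end{pf}

\subsection{Lipschitz spaces inside commutants}

It remains to consider renormings for nonseparable ideals contained in $\cC_\infty^-$. For a metric space $(\Omega,d)$ let $\Lip(\Omega)$ be the space of bounded complex Lipschitz functions. It is a dual space, and on bounded sets its weak$^*$ topology is that of pointwise convergence.

We shall attach a binary tree to each point of $\Omega$. The inclusion in the Macaev ideal gives every $S\in\cE$ a mean value at infinity on each tree, which reflects the nonvanishing of the quasicentral modulus for isometries with orthogonal ranges \cite{V90}. Nonseparability lets us link the trees so that these mean values are exactly the Lipschitz functions.

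\begin{stm}{5.2. Proposition}
Suppose that $\Phi^*$ is mononorming, that $\Phi$ is not, and that $\cG_\Phi\subset\cC_\infty^-$. Let $\Omega$ be a nonempty countable metric space. There are a pair $\tau$ of hermitian operators and bounded weak$^*$ continuous linear maps
\[
\cE\ni S\mapsto\widehat S\in\Lip(\Omega),\qquad\Lip(\Omega)\ni g\mapsto D_g\in\cE
\]
such that $\widehat{D_g}=g$.
\end{stm}

\begin{pf}
We first use five operators. Let $W$ be the set of finite words in $\{0,1\}$, and let $|v|$ be the length of $v$. A {\em code} is a finite set $C\subset W$ such that each infinite word has exactly one prefix in $C$. By Kraft's theorem, any finite family of integers $k_i\ge0$ with $\sum2^{-k_i}=1$ is the family of lengths of a code. The $i$-th largest term of $(2^{-|u|})_{u\in W}$ is at most $2/i$, so this family lies in $\ell_{\Phi^*}=\ell_{\Phi^*}^{(0)}$. Therefore
\[
\ep_k=\Phi^*\big((2^{-|u|})_{|u|\ge k}\big)\to0 .
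\]

Since $\Phi$ is not mononorming, there is a positive nonincreasing $b\in\ell_\Phi$ all of whose tails have norm $>1$. We claim that for any $N,k$ there are a finite set $\Delta$ of indices $\ge N$ and a code $\{v_i\mid i\in\Delta\}$ with
\begin{equation}
|v_i|\ge k,\qquad\Phi^*\big((2^{-|v_i|}/b_i)_{i\in\Delta}\big)\le2 .\tag{5.5}
\end{equation}
Increase $N$ so that $2b_N\le2^{-k}$. Choose $a\ge0$, finitely supported in $[N,\infty)$, with $\Phi^*(a)\le1$ and $\sum a_ib_i\ge1$. When $a_i>0$ define the integer $k_i$ by $a_ib_i\le2^{-k_i}<2a_ib_i$. Then $k_i\ge k$ and $\sum2^{-k_i}\ge1$. If these powers of $2$ are added in decreasing order, some partial sum equals $1$. Taking for $\Delta$ the corresponding indices proves the claim.

Enumerate the two-point subsets $\{x,y\}$ of $\Omega$ and apply the claim to each in turn. We take $N$ and $k$ so large that
\[
b_N\le d(x,y),\qquad\ep_k\le d(x,y),
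\]
and that the resulting index set $\Delta_{xy}$ and code $C_{xy}=\{v_i\mid i\in\Delta_{xy}\}$ are disjoint from the earlier ones. On $\cH=\ell^2(\Omega\times W)$ define isometries $V_0,V_1$ by $V_le_{x,v}=e_{x,vl}$. Define a hermitian contraction $T$ by
\[
Te_{x,v_i}=\frac{b_i}{d(x,y)}e_{y,v_i},\qquad Te_{y,v_i}=\frac{b_i}{d(x,y)}e_{x,v_i}\qquad(i\in\Delta_{xy}),
\]
and $T=0$ on the remaining basis vectors. Let
\[
\tau=(\re V_0,\im V_0,\re V_1,\im V_1,T).
\]

For $S\in\cE$ and a code $C$ put
\[
S(x,v)=\langle Se_{x,v},e_{x,v}\rangle,\qquad S_C(x)=\sum_{v\in C}2^{-|v|}S(x,v).
\]
Write $S_k(x)$ when $C=\{0,1\}^k$. If all words of $C$ have length $\ge k$, then
\[
S_C(x)-S_k(x)=\frac12\sum_{l=0,1}\sum_u2^{-|u|}\big(S(x,ul)-S(x,u)\big),
\]
where $u$ runs over the words of length $\ge k$ which are proper prefixes of words of $C$. The differences on the right are diagonal entries of $V_l^*[S,V_l]$, whose $\Phi$-norm is at most $2L(S)$. So $|S_C(x)-S_k(x)|\le2\ep_kL(S)$ by (2.2). It follows that $\widehat S(x)=\lim_kS_k(x)$ exists, uniformly on the unit ball of $\cE$. Thus $S\mapsto\widehat S(x)$ belongs to $\cE_*$. Moreover $|\widehat S(x)|\le\|S\|$ and $|\widehat S(x)-S_C(x)|\le4\ep_kL(S)$.

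For $i\in\Delta_{xy}$ we have
\[
\langle[T,S]e_{x,v_i},e_{y,v_i}\rangle=\frac{b_i}{d(x,y)}\big(S(x,v_i)-S(y,v_i)\big).
\]
By (2.2) and (5.5), $|S_C(x)-S_C(y)|\le2d(x,y)L(S)$ for $C=C_{xy}$. Hence
\[
|\widehat S(x)-\widehat S(y)|\le10\,d(x,y)L(S).
\]

Conversely, let $g\in\Lip(\Omega)$ have Lipschitz constant $K$, and put $D_ge_{x,v}=g(x)e_{x,v}$. This operator commutes with $V_l$ and $V_l^*$. The commutator $[T,D_g]$ is an orthogonal sum of $2\times2$ blocks of norm at most $Kb_i$, each index $i$ being used at most once. So $L(D_g)\le2K\Phi(b)$, and clearly $\widehat{D_g}=g$. Both maps are weak$^*$ continuous on bounded sets, hence weak$^*$ continuous.

Finally we pass from $\tau=(T_1,\dots,T_5)$ to a pair $\tau'$ on $\cH^5$. Let $T'_1=\operatorname{diag}(I,2I,\dots,5I)$. Let $T'_2$ be tridiagonal, with $T_1,\dots,T_5$ on the diagonal and $I$ on the two adjacent diagonals. The map $S\mapsto\operatorname{diag}(S,\dots,S)$ sends $\cE(\tau;\cG_\Phi)$ into $\cE(\tau';\cG_\Phi)$. If $(S_{ij})\in\cE(\tau';\cG_\Phi)$, then the commutator with $T'_1$ shows that $S_{ij}\in\cG_\Phi$ for $i\ne j$. The commutator with $T'_2$ then shows that $S_{jj}-S_{11}$ and $[T_j,S_{jj}]$ lie in $\cG_\Phi$. So $(S_{ij})\mapsto S_{11}$ is a left inverse with values in $\cE(\tau;\cG_\Phi)$. These two maps are bounded, by the closed graph theorem, and weak$^*$ continuous. Composing with them completes the proof.
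\end{pf}

\begin{stm}{5.1. Corollary}
Under the hypotheses of Proposition~{\rm 5.2} on $\Phi$, there is a pair $\tau$ such that $\cE_*$ contains an isomorphic copy of $c_0$. For a suitable dual norm, $\cE$ then has two non-isometric preduals.
\end{stm}

\begin{pf}
We use the averaging argument of Godefroy and Kalton \cite{GKa}. Give $Q=\prod_{m\ge1}[0,2^{-m}]$ the supremum metric and the product $\mu$ of the normalized Lebesgue measures. Apply Proposition~5.2 to a countable dense set $\Omega\subset Q$. The functionals $\delta_x(S)=\widehat S(x)$ define a Lipschitz map $\Omega\to\cE_*$, which we extend to $Q$. Let $x^{m,0}$ and $x^{m,1}$ be obtained from $x$ by replacing the $m$-th coordinate by $0$ and by $2^{-m}$. Put
\[
\varphi_m=2^m\int_Q(\delta_{x^{m,1}}-\delta_{x^{m,0}})\,d\mu(x)\in\cE_* .
\]
Then $\varphi_m(S)=\int\partial_m\widehat S\,d\mu$. For $a_1,\dots,a_N\in[-1,1]$, Rademacher's theorem in the first $N$ variables shows that $|\sum a_m\varphi_m(S)|$ is at most the Lipschitz constant of $\widehat S$. If $g_k$ is the $k$-th coordinate function, then $(D_{g_k})$ is bounded in $\cE$ and biorthogonal to $(\varphi_m)$. So $(\varphi_m)$ is equivalent to the unit vector basis of $c_0$.

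By Sobczyk's theorem the separable space $\cE_*$ is isomorphic to $c_0\oplus_\infty\cZ$ for some $\cZ$, and we may give $\cZ$ a strictly convex norm. With the resulting dual norm, $\cE$ is isometric to $\ell_1\oplus_1\cZ^*$. This is also the dual of $c\oplus_\infty\cZ$, where $c$ is the space of convergent sequences. The unit ball of $c\oplus_\infty\cZ$ has extreme points, and that of $c_0\oplus_\infty\cZ$ has none.
\end{pf}

\subsection{The classification}

We can now put the results together.

\begin{stm}{5.1. Theorem}
Let $\Phi$ be a norming function with $\cG_\Phi\ne\cK$, and let $\tau$ range over all finite tuples of bounded hermitian operators.

{\rm (A)} The predual of $(\cE(\tau;\cG_\Phi),\tn{\cdot}_M)$ is strongly unique for every $\tau$.

{\rm (B)} The predual of $(\cE(\tau;\cG_\Psi),\tn{\cdot})$ is strongly unique for every $\tau$ and every norming function $\Psi$ equivalent to $\Phi$ if and only if $\Phi^*$ is mononorming.

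{\rm (C)} The predual of $\cE(\tau;\cG_\Phi)$ is strongly unique for every $\tau$ and every dual norm if and only if $\Phi^*$ is mononorming and, in addition, either $\Phi$ is mononorming or $\cG_\Phi\not\subset\cC_\infty^-$.

When the condition in {\rm (B)} or {\rm (C)} fails, there is an example with $n\le2$ which has non-isometric preduals.
\end{stm}

\begin{pf}
Part (A) is Proposition~4.2. Whether $\Phi^*$ is mononorming depends only on the equivalence class of $\Phi$, so (B) follows from Propositions~4.3 and 5.1(b). In (C), sufficiency follows from Proposition~4.1 and Lemma~2.1. If $\Phi^*$ is not mononorming, the norm in Proposition~5.1(b) is a dual norm on $\cE(P;\cG_\Phi)$ with non-isometric preduals. The remaining case is Corollary~5.1.
\end{pf}

\noindent
{\bf 5.1. Remark.} The three parts are distinguished by classical ideals. For the Schatten classes $\cC_p$, $1<p<\infty$, uniqueness holds for all $\tau$ and all dual norms. For the duals of the ideals $\cC_q^-$, $1<q\le\infty$, which include the weak Schatten classes, it holds for all $\tau$ for both $\tn{\cdot}$ and $\tn{\cdot}_M$, but can be lost by renorming. For the ideals $\cC_p^-$, $1\le p\le\infty$, with their usual norms, it holds for $\tn{\cdot}_M$ and fails for $\tn{\cdot}$ whenever $\tau$ satisfies $(*)$.

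\end{document}
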